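# Least-squares eigenvalue approximation: exact error asymptotics and optimal adaptivity with the built-in residual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-order least-squares discretization of the Dirichlet eigenvalue problem introduced by Bertrand and Boffi. For arbitrary bounded domains and conforming spaces, we give a necessary and sufficient condition for convergence. We determine the leading term of every eigenvalue error and show that the least-squares residual is an asymptotically exact error estimator. We then consider the adaptive algorithm driven by this residual alone, on a sufficiently fine initial mesh. It converges linearly for every Dörfler parameter, and at the optimal rate for small parameters.

## 1. Problem, previous work and results

Let $\Omega\subset\mathbb R^d$ be bounded and open, with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$ and $L^2$-orthonormal eigenfunctions $u_j$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Equip $V=H^1_0(\Omega)$ with the norm $\|\nabla v\|$, and $\Sigma=H(\operatorname{div};\Omega)$ with $\|\tau\|_\Sigma^2=\|\tau\|^2+\|\operatorname{div}\tau\|^2$. On the Hilbert product $X=\Sigma\times V$ put
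$$\mathcal L(\tau,v)=(\tau-\nabla v,\ \operatorname{div}\tau).$$

Let $X_h=\Sigma_h\times U_h\subset X$ be finite-dimensional. Problem (F1h) of [BB] asks for $\lambda_h$ and $z_h=(\sigma_h,u_h)\in X_h$, with $u_h\ne0$, such that
$$(r_h,\mathcal Ly)=0\quad\forall y\in X_h,\qquad r_h:=(\sigma_h-\nabla u_h,\ \operatorname{div}\sigma_h+\lambda_hu_h).\tag{1}$$
We list its eigenvalues as $\lambda_{1,h}\le\lambda_{2,h}\le\dots$ and pad the list with $+\infty$.

### Previous results

Bertrand and Boffi [BB] prove convergence on Lipschitz polytopes under an approximation hypothesis of Raviart–Thomas type. Their estimate is $|\lambda-\lambda_h|\le C\epsilon(h)^2$, where $\epsilon(h)$ is the worst best-approximation error over the eigenspace. They leave convergence for nodal flux elements open. Their mesh-weighted estimator is reliable up to the unknown term $h\|\operatorname{div}(\sigma-\sigma_h)\|$, and they study adaptivity only numerically.

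Later work treats elasticity [BB2] and DPG methods [BBS], and gives reliable eigenspace estimators for least-squares approximations of resolvents [GP]. I know of no convergence theorem for an adaptive version of (1).

For *source* problems, the least-squares residual is asymptotically exact [CS]. The following is known about adaptivity.

- Refinement driven by this residual converges, without a rate [FP, GS].
- It converges linearly for lowest-order elements and sufficiently *large* bulk parameters [CPB].
- Optimal rates hold if the residual is replaced by a mesh-weighted estimator [CP, CM].
- Dahmen [D] recently obtained linear convergence and complexity bounds in an abstract setting. They rest on a "data visibility" property that ties the data to the refined region.

### New results

Define the self-adjoint operator $S$ on $X$ by
$$(S(\sigma,u),(\tau,v))_X=(\nabla u,\tau)+(\sigma,\nabla v).$$
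Let $\Pi$ be the orthogonal projection onto $X_h$, and set
$$\rho=\|(1-\Pi)S\|=\|S(1-\Pi)\|.$$

**Theorem 1 (convergence).**

(a) We have $\lambda_j\le\lambda_j^{\rm Gal}\le\lambda_{j,h}$, where $\lambda_j^{\rm Gal}$ is the standard Galerkin eigenvalue in $U_h$. Enlarging $\Sigma_h$ or $U_h$ does not increase $\lambda_{j,h}$.

(b) For any sequence of spaces $X_h$, the following are equivalent:

1. $\lambda_{j,h}\to\lambda_j$ for every $j$;
2. $\operatorname{dist}_X((\nabla u_j,u_j),X_h)\to0$ for every $j$;
3. $\rho\to0$.

(c) Let $u\in V$ solve $-\Delta u=f\in L^2$, and let $(\sigma_h,u_h)$ minimize $\|\mathcal Ly+(0,f)\|$ over $y\in X_h$. Then $\|\nabla(u-u_h)\|\le C_\Omega\,\rho\|f\|$.

On Lipschitz polytopes, smooth fields are dense in $\Sigma$. Hence condition 2 holds for nodal elements on shape-regular meshes with $h\to0$. Both the eigenvalues and the solution operators then converge, which answers the question in [BB].

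Now fix $\lambda=\lambda_{n+1}=\dots=\lambda_{n+m}$ of exact multiplicity $m$, with eigenspace $W$. Put $Z=\{(\nabla u,u):u\in W\}$. Let $D_1\le\dots\le D_m$ be the eigenvalues, relative to $\|\nabla u\|^2$, of the quadratic form
$$D(u)=\operatorname{dist}_\Sigma(\nabla u,\Sigma_h)^2+(1+\lambda)\operatorname{dist}_V(u,U_h)^2,\qquad u\in W.$$

**Theorem 2 (exact asymptotics).** There are $\rho_0,C>0$, depending only on $\Omega$ and $\lambda$, such that the following holds when $\rho\le\rho_0$. Here $|O(\rho)|\le C\rho$.

(a) For each $i=1,\dots,m$,
$$\lambda_{n+i,h}-\lambda=(1+O(\rho))\,D_i .$$

(b) Let $(\lambda_h,z_h)$ solve (1), with $\lambda_h$ one of these $m$ eigenvalues and $\|\nabla u_h\|=1$. Then some $z\in Z$ satisfies $\|z_h-\Pi z\|_X\le C\rho\|z-\Pi z\|_X$. Moreover,
$$\|r_h\|=(1+O(\rho))\operatorname{dist}_X(z_h,Z),$$
$$(1-C\rho)\|r_h\|^2\le\lambda_h-\lambda\le(1+C\rho)(1+\lambda)\|r_h\|^2 .$$

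In this notation, the estimate of [BB] is $|\lambda_{n+i,h}-\lambda|\le CD_m$.

**The adaptive algorithm.** Let $\Omega$ be a Lipschitz polytope and $d\in\{2,3\}$. Let $\mathbb T$ be the family of conforming newest-vertex-bisection refinements of a simplicial mesh $\mathcal T_0$, labelled as in [St2]. This family is uniformly shape regular. Fix $q\ge0$ and $p\ge1$. Let $X(\mathcal T)\subset X$ be the product of the Raviart–Thomas space $RT_q$ and the Lagrange space of degree $p$.

Given $\theta\in(0,1]$, repeat the following for $\ell=0,1,\dots$

1. Solve (1) on $\mathcal T_\ell$ for the indices $n+1,\dots,n+m$, with $V$-orthonormal $u_h$. Let $r_\ell$ be the tuple of the $m$ residuals.
2. Sort the elements by decreasing $\|r_\ell\|_{L^2(T)}$. Let $\mathcal M_\ell$ be the shortest initial segment with $\sum_{T\in\mathcal M_\ell}\|r_\ell\|_{L^2(T)}^2\ge\theta\|r_\ell\|^2$.
3. Let $\mathcal T_{\ell+1}$ be the coarsest conforming refinement in which all elements of $\mathcal M_\ell$ are bisected.

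Write $\Lambda(\mathcal T)=\sum_{i=1}^m(\lambda_{n+i,\mathcal T}-\lambda)$.

**Theorem 3 (adaptivity).** For every $\theta\in(0,1]$ there is $h_*>0$, depending only on $\Omega,\lambda,\theta,p,q$ and shape regularity, such that the following holds if $\mathcal T_0$ has mesh size at most $h_*$.

(a) There are $C$ and $\kappa<1$ with $\Lambda(\mathcal T_{\ell+j})\le C\kappa^j\Lambda(\mathcal T_\ell)$ for all $\ell,j\ge0$.

(b) There is $\theta_*>0$, depending only on $d,p,q$ and shape regularity, such that for $\theta\le\theta_*$ and every $\beta>0$,
$$\sup_\ell\,(\#\mathcal T_\ell-\#\mathcal T_0+1)^\beta\Lambda(\mathcal T_\ell)\le C_\beta\sup_{N\ge0}\,(N+1)^\beta\min_{\substack{\mathcal T\in\mathbb T\\ \#\mathcal T-\#\mathcal T_0\le N}}\Lambda(\mathcal T).$$

By Theorem 2, the same statements hold for the squared residual and the squared eigenfunction error. The proof also covers the Poisson source problem with piecewise polynomial data (Corollary 7).

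The main new step is Proposition 6, which replaces the estimator reduction property that least-squares indicators lack. For the standard Galerkin method, Diening and Storn [DS] have removed the smallness condition on $\theta$. I do not remove it from part (b).

## 2. Proof of Theorem 1

We show that (1) is a Ritz method for singular values. The spectral decomposition of the continuous least-squares form used here appears in [CS].

Define $K:V\to\Sigma$ by $(Kv,\tau)_\Sigma=(\nabla v,\tau)=-(v,\operatorname{div}\tau)$. Then $S(\sigma,u)=(Ku,K^*\sigma)$, and
$$(\mathcal Lx,\mathcal Ly)=((1-S)x,y)_X.\tag{2}$$
Put $s_j=(1+\lambda_j)^{-1/2}$. Integration by parts gives $Ku_j=s_j^2\nabla u_j$ and $K^*\nabla u_j=u_j$. Thus $K$ is compact, with singular values $s_j$. The nonzero eigenvalues of $S$ are $\pm s_j$, with unit eigenvectors $x_j^\pm$ proportional to $(\pm s_j\nabla u_j,u_j)$. In particular, $\|\mathcal L\|\le\sqrt2$ and
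$$\|Kv\|_\Sigma^2=\sum_j\frac{\lambda_j}{1+\lambda_j}(v,u_j)^2\ge\frac{\lambda_1}{1+\lambda_1}\|v\|^2.\tag{3}$$

Write $\Pi(\tau,v)=(Q\tau,Pv)$, $K_h=QK|_{U_h}$ and $S_h=\Pi S|_{X_h}$. Problem (1) reads
$$\sigma_h=(1+\lambda_h)K_hu_h,\qquad u_h=K_h^*\sigma_h.$$
Hence $s_{j,h}=(1+\lambda_{j,h})^{-1/2}$ are the singular values of $K_h$, and the $u_h$ are its right singular vectors. The positive eigenvalues of $S_h$ are the nonzero $s_{j,h}$, with eigenvectors $(s_{j,h}\sigma_h,u_h)$. If the $u_h$ are $V$-orthonormal, these eigenvectors are orthogonal and have norm $\sqrt2$.

**(a)** The max–min principle gives
$$s_{j,h}^2=\max_{\substack{Y\subset U_h\\ \dim Y=j}}\ \min_{0\ne v\in Y}\frac{\|QKv\|_\Sigma^2}{\|\nabla v\|^2}.$$
This is monotone in both spaces. By Jensen's inequality for $t/(1+t)$ in (3), the quotient is at most $(1+\|\nabla v\|^2/\|v\|^2)^{-1}$. Therefore $s_{j,h}^2\le(1+\lambda_j^{\rm Gal})^{-1}\le s_j^2$.

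**(b)** *2⇒3.* Since $X_h$ is a product space, condition 2 gives $(1-\Pi)x_j^\pm\to0$. For every $N$,
$$\rho\le s_{N+1}+\sum_{j\le N,\pm}s_j\|(1-\Pi)x_j^\pm\|_X,$$
so $\rho\to0$.

*3⇒1.* Weyl's inequality gives
$$|s_j-s_{j,h}|\le\|S-\Pi S\Pi\|\le2\rho.\tag{4}$$

*1⇒2.* Take $N$ with $s_N>s_{N+1}$. Let $F$ be the orthogonal projection onto the span of the first $N$ eigenvectors of $S_h$, and put $a_j=\|Fx_j^+\|_X^2$. Then $\sum_ja_j\le N$ and $\sum_{j\le N}s_{j,h}=\operatorname{tr}(FS)\le\sum_js_ja_j$. Consequently
$$\sum_{j\le N}(s_j-s_{N+1})(1-a_j)\le\sum_{j\le N}(s_j-s_{j,h})\to0.$$
Since $\operatorname{dist}(x_j^+,X_h)^2\le1-a_j$ and $N$ can be arbitrarily large, condition 2 follows.

**(c)** Put $z=(\nabla u,u)$ and $w=\Pi z-z_h$. Galerkin orthogonality and (2) give $((1-S)w,w)_X=(S(z-\Pi z),w)_X$. Hence
$$\|\Pi z-z_h\|_X\le\frac{\rho}{1-s_1}\|z-\Pi z\|_X.\tag{5}$$
Also $(0,u)=S(\nabla u,0)$, so $\|\nabla(u-Pu)\|\le\rho\|\nabla u\|_\Sigma$. The claim follows from $\|z\|_X\le C_\Omega\|f\|$. ∎

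## 3. Proof of Theorem 2

The argument is in the spirit of the sharp Ritz theory of [BO, KO].

Let $s=(1+\lambda)^{-1/2}$. Let $g$ be the distance from $s$ to the rest of the spectrum of $S$, and assume $\rho\le g/4$. Let $F$ be the orthogonal projection onto the invariant subspace of $S_h$ belonging to $s_{n+1,h},\dots,s_{n+m,h}$. By (4), all other eigenvalues of $S_h$ have distance at least $g/2$ from $s$.

For $0\ne u\in W$, put
$$x=(s\nabla u,u),\qquad x^\perp=x-\Pi x,\qquad w=\Pi x-Fx.$$
Since $Sx=sx$, we have $\|x^\perp\|_X\le\rho\|x\|_X/s$ and $(s-S_h)\Pi x=\Pi Sx^\perp$. We also have $\|Sx^\perp\|_X\le\rho\|x^\perp\|_X$. Apply $\Pi-F$, which commutes with $S_h$, to the identity. This gives
$$\|w\|_X\le\frac{2\rho}{g}\|x^\perp\|_X,\qquad\text{and hence}\qquad\|x-Fx\|_X\le C\rho\|x\|_X.\tag{6}$$
For small $\rho$, the map $u\mapsto Fx$ is therefore a bijection from $W$ onto $\operatorname{ran}F$.

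**(a)** Since $x\in\ker(s-S)$,
$$((s-S)Fx,Fx)_X=((s-S)(x^\perp+w),x^\perp+w)_X=(1+O(\rho))\,s\|x^\perp\|_X^2 .$$
Now $\|x^\perp\|_X^2=s^2D(u)$ and $\|x\|_X^2=2\|\nabla u\|^2$. Thus
$$\frac{((s-S)Fx,Fx)_X}{\|Fx\|_X^2}=(1+O(\rho))\,\frac{s^3}{2}\,\frac{D(u)}{\|\nabla u\|^2}.\tag{7}$$
The min–max principle on these $m$-dimensional spaces gives $s-s_{n+i,h}=(1+O(\rho))s^3D_i/2$. By (4),
$$\lambda_{n+i,h}-\lambda=s_{n+i,h}^{-2}-s^{-2}=(1+O(\rho))\,2s^{-3}(s-s_{n+i,h}).\tag{8}$$
This proves (a).

**(b)** Let $s_h=(1+\lambda_h)^{-1/2}$, and choose $u\in W$ with $Fx=(s_h\sigma_h,u_h)$. Put $z=(\nabla u,u)$ and $e=z-\Pi z$. Then $\|\nabla u\|=1+O(\rho)$ and
$$\|x^\perp\|_X\le\|e\|_X\le\|x^\perp\|_X/s\le C\rho.$$
By (7) and (8),
$$\lambda_h-\lambda=(1+O(\rho))D(u),\qquad \|e\|_X^2\le D(u)\le(1+\lambda)\|e\|_X^2.\tag{9}$$
In particular, $\lambda_h-\lambda$ and $s-s_h$ are at most $C\rho\|e\|_X$. Since $w=(sQ\nabla u-s_h\sigma_h,\ Pu-u_h)$, estimate (6) gives $\|z_h-\Pi z\|_X\le C\rho\|e\|_X$.

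By (3), $\|u-Pu\|\le C\|K(u-Pu)\|_\Sigma\le C\rho\|e\|_X$. Subtracting the identity $\mathcal Lz+(0,\lambda u)=0$ from the definition of $r_h$ gives
$$r_h+\mathcal Le=\mathcal L(z_h-\Pi z)+(0,\lambda_hu_h-\lambda u).$$
These bounds and (2) yield
$$\|r_h+\mathcal Le\|\le C\rho\|e\|_X,\qquad\|\mathcal Le\|=(1+O(\rho))\|e\|_X.\tag{10}$$

Finally, every $z'\in Z$ satisfies
$$|(e,z')_X|=|(e,z'-\Pi z')_X|\le C\rho\|e\|_X\|z'\|_X.$$
Since $z-z_h$ differs from $e$ by at most $C\rho\|e\|_X$, we get $\operatorname{dist}_X(z_h,Z)=(1+O(\rho))\|e\|_X$. Together with (9) and (10), this proves (b). ∎

## 4. The residual cannot stagnate

In this section, constants hidden in $\lesssim$ depend only on $\Omega,p,q,m$ and shape regularity. On a mesh $\mathcal T\in\mathbb T$ we use the following notation.

- $h_T=|T|^{1/d}$ and $h=\max_Th_T\le1$. For a face $F$, $h_F$ is its diameter.
- $\|\cdot\|_{\mathcal A}$ is the $L^2$ norm on a set, or on a union of elements.
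- $\bar f$ is the elementwise mean of $f$.
- $[f]$ is the jump on interior faces and the trace on boundary faces.
- $\omega(T)$ is the set of elements touching $T$, and $T\sim T'$ means $\omega(T)\cap\omega(T')\neq\emptyset$. Each $T$ is related to boundedly many $T'$.

A *discrete residual* on $\mathcal T$ is an $m$-tuple of $\mathbb R^{d+1}$-valued piecewise polynomials of degree at most $\nu=\max(p,q+1)$, each orthogonal to $\mathcal LX(\mathcal T)$. Operators act on tuples componentwise. We write $g=(g',g'')$ for the $\mathbb R^d$-valued and scalar parts of a function.

Let $\mathbb P$ be the $L^2$-orthogonal projection onto $\nabla V$. For use in the proof only, define
$$\zeta_T(r)=\|r-\bar r\|_T+h_T^{1/2}\|[r]\|_{\partial T},\qquad o_T(g)=\|g-\bar g\|_T+\|\mathbb Pg'-\overline{\mathbb Pg'}\|_T.$$
For every piecewise polynomial $r$ of degree at most $\nu$, inverse estimates give
$$\zeta_T(r)\lesssim\|r\|_{\omega(T)}.\tag{11}$$

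We use the following theorem of Jerison and Kenig [JK, Theorems 1.1 and 1.3]. On a bounded Lipschitz domain, for $\gamma$ close to $2$ and $0\le t<1/\gamma$, the Laplacian is an isomorphism
$$H^{1+t,\gamma}(\Omega)\cap W_0^{1,\gamma}(\Omega)\to H^{t-1,\gamma}(\Omega).$$
Here $H^{t,\gamma}$ denotes the Bessel potential space. Thus $\mathbb P=\nabla\Delta^{-1}\operatorname{div}$ is bounded on $H^{1/4}$, $L^\gamma$ and $H^{1/4,\gamma}$. By real interpolation it is bounded on the Slobodeckij space $W^{\alpha,\gamma}$ for $0<\alpha<1/4$. Fix such a $\gamma\in(1,2)$, close enough to $2$ that
$$\alpha:=d\,(1/\gamma-1/2)<1/4.$$

The first lemma is a Jackson–Bernstein argument from nonlinear approximation. Related $\ell^\gamma$ estimates are used in [DS] for a different purpose.

**Lemma 4.** Let $\mathcal T,\mathcal T'\in\mathbb T$, and let $g$ be piecewise polynomial of degree at most $\nu$ on $\mathcal T'$. Then
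$$\sum_{T\in\mathcal T}o_T(g)^\gamma\lesssim\sum_{A\in\mathcal T'}\|g\|_A^\gamma.$$

*Proof.* By the choice of $\alpha$, the Sobolev–Poincaré inequality $\|f-\bar f\|_T\lesssim|f|_{W^{\alpha,\gamma}(T)}$ is scale invariant. Sum its $\gamma$-th powers and use the boundedness of $\mathbb P$. This bounds the left side by a multiple of $\|g\|_{W^{\alpha,\gamma}(\Omega)}^\gamma$.

Split the double integral in this norm over pairs of elements of $\mathcal T'$. For $x\in A$,
$$\int_{\mathbb R^d\setminus A}|x-y|^{-d-\alpha\gamma}\,dy\lesssim\operatorname{dist}(x,\partial A)^{-\alpha\gamma}.$$
Therefore
$$\|g\|_{W^{\alpha,\gamma}(\Omega)}^\gamma\lesssim\sum_{A}\Big(\|g\|_{W^{\alpha,\gamma}(A)}^\gamma+\int_A|g|^\gamma\operatorname{dist}(x,\partial A)^{-\alpha\gamma}\,dx\Big).$$
We have $\alpha\gamma<1$ and $d-\alpha\gamma=d\gamma/2$. By scaling, each summand is $\lesssim h_A^{d\gamma/2}\|g\|_{L^\infty(A)}^\gamma\lesssim\|g\|_A^\gamma$. ∎

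**Lemma 5.** For every discrete residual $r$ on $\mathcal T$ and every $g\in L^2$,
$$|(r,g)|\lesssim\sum_{T\sim T'}\zeta_T(r)\,o_{T'}(g)+h^{1/4}\|r\|\,\|g\|.$$

*Proof.* It suffices to treat $m=1$. Denote the sum on the right by $\Theta$. We use standard Crouzeix–Raviart tools: the discrete Helmholtz decomposition [AF] and a conforming companion [CGS].

Let $CR$ be the space of piecewise affine $v$ with $\int_F[v]=0$ on all faces. Let $\mathcal Av\in V$ be the piecewise affine function obtained by averaging $v$ at interior vertices. The standard averaging estimate [KP] is
$$h_T^{-2}\|v-\mathcal Av\|_T^2\lesssim\sum_{F\cap T\ne\emptyset}h_F^{-1}\|[v]\|_F^2.\tag{12}$$

Put $c=\overline{r'}$, and write $g'=\nabla\phi+\xi$ with $\phi\in V$ and $\nabla\phi=\mathbb Pg'$. Then
$$(r',g')=(r'-c,\,g'-\overline{g'})+(c,\xi)+(c,\nabla\phi).$$
The first term is at most $\Theta$ in modulus. For the other two we use the inverse estimate
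$$h_F^{1/2}\|[c]\|_F\lesssim\sum_{T\supset F}\zeta_T(r).\tag{13}$$

*The term $(c,\xi)$.* Let $\nabla_{\mathcal T}$ be the elementwise gradient. A piecewise constant field $\tau$ orthogonal to $\nabla_{\mathcal T}CR$ has no normal jumps on interior faces. It is therefore a divergence-free $RT_0$ field, and $(c,\tau)=(r,\mathcal L(\tau,0))=0$. Hence $c=\nabla_{\mathcal T}v$ for some $v\in CR$. Since $[v]$ has mean zero on each face, $\|[v]\|_F\lesssim h_F\|[c]\|_F$.

Add multiples of interior face bubbles to $\mathcal Av$ to obtain $\tilde v\in V$ with the same face means as $v$. Then $\int_T\nabla(v-\tilde v)=0$. By scaling, (12) and (13),
$$\|\nabla(v-\tilde v)\|_T\lesssim h_T^{-1}\|v-\mathcal Av\|_T\lesssim\sum_{T'\in\omega(T)}\zeta_{T'}(r).$$
Since $\xi\perp\nabla V$, we obtain $|(c,\xi)|=|(\nabla_{\mathcal T}(v-\tilde v),\xi-\bar\xi)|\lesssim\Theta$.

*The term $(c,\nabla\phi)$.* Let $w\in CR$ have the face means of $\phi$, so that $\nabla_{\mathcal T}w=\overline{\nabla\phi}$. The trace and Poincaré inequalities give
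$$h_F^{-1/2}\|[w]\|_F=h_F^{-1/2}\|[w-\phi]\|_F\lesssim\sum_{T\supset F}o_T(g).$$
Since $(c,\nabla\mathcal Aw)=(r',\nabla\mathcal Aw)=0$, integration by parts gives
$$(c,\nabla\phi)=(c,\nabla_{\mathcal T}(w-\mathcal Aw))=\sum_{F\text{ interior}}[c\cdot n_F]\int_F(w-\mathcal Aw).$$
By an inverse trace inequality, (12) and (13), this is $\lesssim\Theta$ in modulus. We have proved
$$|(r',g')|\lesssim\Theta.\tag{14}$$

*The scalar part.* Put $f=\overline{r''}$. Then $|(r'',g'')|\le\Theta+\|f\|\|g\|$, so it remains to bound $\|f\|$.

Let $\psi$ be the gradient of the Newtonian potential of $f$, with the sign chosen so that $\operatorname{div}\psi=f$. Then $\|\psi\|_{H^1(\Omega)}\lesssim\|f\|$. Its $RT_0$ interpolant satisfies $\operatorname{div}I\psi=f$ and $\|\psi-I\psi\|\lesssim h\|f\|$. By the orthogonality of $r$,
$$\|f\|^2=(r'',\operatorname{div}I\psi)=-(r',I\psi)\lesssim h\|r\|\|f\|+|(r',\psi)|.$$
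By (14), (11) and the boundedness of $\mathbb P$ on $H^{1/4}$,
$$|(r',\psi)|\lesssim\|r\|\big(\|\psi-\bar\psi\|+\|\mathbb P\psi-\overline{\mathbb P\psi}\|\big)\lesssim h^{1/4}\|r\|\|f\|.$$
Thus $\|f\|\lesssim h^{1/4}\|r\|$. ∎

**Proposition 6.** For each $\theta\in(0,1]$ there are $\delta,h_1\in(0,1)$ and $L\in\mathbb N$ with the following property. Let $r_\ell$ be discrete residuals on meshes $\mathcal T_\ell$ generated by steps 2 and 3 of the algorithm, and let $\mathcal T_0$ have mesh size at most $h_1$. Then, whenever $r_j\ne0$,
$$\max_{j\le\ell<j+L}\|r_\ell-r_j\|>\delta\|r_j\|.$$

*Proof.* We will choose $\delta\le\sqrt\theta/12$ and $k\in\mathbb N$ at the end. Put $L=\lceil k/\delta^2\rceil$. Scale so that $\|r_j\|=1$, and suppose that $\|r_\ell-r_j\|\le\delta$ for all $j\le\ell<j+L$.

*Step 1: choice of a step.* For $T\in\mathcal T_\ell$ with $\ell\ge j$, let $\hat T\in\mathcal T_j$ be its ancestor. Call $T$ *deep* if $|T|\le2^{-k}|\hat T|$, and *shallow* otherwise.

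Marked elements are bisected. So almost every point lies in a shallow marked element for at most $k$ values of $\ell\ge j$. Integrating against $|r_j|^2$, we find $\ell\in[j,j+L)$ whose set $\mathcal S$ of shallow marked elements satisfies $\|r_j\|_{\mathcal S}^2\le k/L\le\delta^2$. Hence
$$\|r_\ell\|_{\mathcal S}\le2\delta.$$

Fix this $\ell$, and take $\zeta_T$ and $o_T$ on $\mathcal T_\ell$. Put $\mathcal D=\mathcal M_\ell\setminus\mathcal S$ and $t=\min_{T\in\mathcal M_\ell}\|r_\ell\|_T$. Since $r_\ell\neq0$ and $\mathcal M_\ell$ is the shortest admissible segment, $t>0$. Since the elements are sorted, every unmarked element satisfies $\|r_\ell\|_T\le t$.

*Step 2: splitting of $\zeta$.* We claim that $\zeta_T(r_\ell)\le a_T+b_T$, with nonnegative sequences satisfying
$$\|a\|_{\ell^2}\lesssim\delta+2^{-k/(2d)},\qquad\|b\|_{\ell^2}\lesssim1,\qquad\|b\|_{\ell^\infty}\lesssim t.\tag{15}$$

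Let $\mathcal N$ be the set of elements touching an element of $\mathcal D$. Touching elements have comparable sizes, and their ancestors also touch. Hence $h_T\lesssim2^{-k/d}h_{\hat T}$ for $T\in\mathcal N$. The function $r_j$ jumps only on faces of $\mathcal T_j$. The Poincaré inequality and inverse estimates on $\mathcal T_j$ therefore give
$$\sum_{T\in\mathcal N}\zeta_T(r_j)^2\lesssim2^{-k/d}\sum_{A\in\mathcal T_j}\big(h_A^2\|\nabla r_j\|_A^2+h_A\|[r_j]\|_{\partial A}^2\big)\lesssim2^{-k/d}.$$
By (11), $\sum_T\zeta_T(r_\ell-r_j)^2\lesssim\delta^2$. On $\mathcal N$ we may thus take $a_T=\zeta_T(r_\ell)$ and $b_T=0$.

For $T\notin\mathcal N$, the patch $\omega(T)$ contains no element of $\mathcal D$. By (11) we may take
$$a_T=C\|r_\ell\|_{\omega(T)\cap\mathcal S},\qquad b_T=C\|r_\ell\|_{\omega(T)\setminus\mathcal M_\ell}.$$
This proves (15).

Let $\gamma'$ be the conjugate exponent of $\gamma$, and put $\mu=2/\gamma-1=1-2/\gamma'>0$. The last two bounds in (15) give
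$$\|b\|_{\ell^{\gamma'}}\lesssim t^\mu.\tag{16}$$

*Step 3: a test function.* Let $\mathcal D'=\{T\in\mathcal D:\|r_j\|_T\ge t/2\}$, and let $\mathcal G\subset\mathcal T_j$ be the set of ancestors of its elements. Put $g=r_j$ on $\mathcal G$ and $g=0$ elsewhere.

For $T\in\mathcal D\setminus\mathcal D'$ we have $\|r_j\|_T<\|r_\ell\|_T/2$, and so $\|r_\ell\|_T\le2\|r_\ell-r_j\|_T$. Thus $\|r_\ell\|_{\mathcal D\setminus\mathcal D'}\le2\delta$. The marking criterion now gives
$$1\ge\|g\|\ge\|r_\ell\|_{\mathcal D'}-\delta\ge\|r_\ell\|_{\mathcal M_\ell}-5\delta\ge\sqrt\theta-6\delta\ge\sqrt\theta/2.\tag{17}$$

Each $A\in\mathcal G$ contains some $T\in\mathcal D'$. Since $T$ is deep,
$$t/2\le|T|^{1/2}\|r_j\|_{L^\infty(A)}\lesssim2^{-k/2}\|g\|_A.$$
As $\gamma<2$ and $\|g\|\le1$, it follows that $\sum_{A\in\mathcal G}\|g\|_A^\gamma\lesssim(2^{k/2}t)^{\gamma-2}$. Lemma 4 and the definition of $o_T$ yield
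$$\|o(g)\|_{\ell^\gamma}\lesssim(2^{k/2}t)^{-\mu},\qquad\|o(g)\|_{\ell^2}\le2.\tag{18}$$

*Step 4: contradiction.* We have $\|g\|^2=(r_j,g)\le\delta+|(r_\ell,g)|$. Lemma 5 and Hölder's inequality give
$$|(r_\ell,g)|\lesssim\|a\|_{\ell^2}\|o(g)\|_{\ell^2}+\|b\|_{\ell^{\gamma'}}\|o(g)\|_{\ell^\gamma}+h_1^{1/4}.$$
Insert (15)–(18). The powers of $t$ cancel, and we obtain
$$\theta/4\le C\big(\delta+2^{-k/(2d)}+2^{-k\mu/2}+h_1^{1/4}\big),$$
where $C$ is independent of $j,k,\delta,h_1$. This is false when $k$ is large and $\delta,h_1$ are small. ∎

## 5. Proof of Theorem 3

**Reduction to best approximation.** Fix a $V$-orthonormal basis $(\hat u_i)$ of $W$, and put $\hat z=((\nabla\hat u_i,\hat u_i))_{i=1}^m$. For $\mathcal T\in\mathbb T$ let
$$e_{\mathcal T}=\hat z-\Pi_{\mathcal T}\hat z,\qquad E_{\mathcal T}=\|e_{\mathcal T}\|_X.$$
The quantity $\rho$ does not increase under refinement. By Theorem 1(b), it is as small as we wish on all of $\mathbb T$ once $h_*$ is small. Since $\sum_iD_i=\sum_iD(\hat u_i)$, Theorem 2(a) shows that $\Lambda(\mathcal T)$ and $E_{\mathcal T}^2$ are uniformly equivalent. It therefore suffices to prove the theorem for $E^2$.

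Let $z_1,\dots,z_m\in Z$ be associated with the computed eigenfunctions as in the proof of Theorem 2(b). Write $(z_i)_i=M\hat z$ with an $m\times m$ matrix $M$. By (6), $MM^{\top}=I+O(\rho)$. The polar decomposition then gives $M=R+O(\rho)$ with $R$ orthogonal.

Replace the tuple of residuals $r_{\mathcal T}$ by $-R^{\top}r_{\mathcal T}$. It remains a discrete residual, and no indicator changes. By (10) and (2),
$$\|r_{\mathcal T}-\mathcal Le_{\mathcal T}\|\le\varepsilon E_{\mathcal T},\qquad\big|\|r_{\mathcal T}\|-E_{\mathcal T}\big|\le\varepsilon E_{\mathcal T},\qquad\|Se_{\mathcal T}\|_X\le\varepsilon E_{\mathcal T},\tag{19}$$
where $\varepsilon\to0$ as $h_*\to0$. Take $\delta,L,h_1$ from Proposition 6. Choose $h_*\le h_1$ so that $\varepsilon\le\min(\delta/6,1/10)$.

If $\mathcal T_*$ refines $\mathcal T$, the spaces are nested, and so
$$\|e_{\mathcal T}-e_{\mathcal T_*}\|_X^2=E_{\mathcal T}^2-E_{\mathcal T_*}^2.\tag{20}$$
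Also $E_{\mathcal T}>0$, because no nonzero polynomial solves $-\Delta u=\lambda u$.

**(a)** Given $j$, Proposition 6 provides $\ell\in[j,j+L)$ for which, by (19) and (20),
$$\delta(1-\varepsilon)E_j\le\|r_\ell-r_j\|\le\sqrt2\,(E_j^2-E_\ell^2)^{1/2}+2\varepsilon E_j.$$
Hence $E_{j+L}^2\le E_\ell^2\le(1-\delta^2/8)E_j^2$. Since $E_j$ is nonincreasing, (a) follows.

**(b)** We follow the comparison argument of [St1, CKNS], using three known facts.

- *Overlay* [CKNS]. Any $\mathcal T,\mathcal T'\in\mathbb T$ have a common refinement in $\mathbb T$ with at most $\#\mathcal T+\#\mathcal T'-\#\mathcal T_0$ elements.
- *Closure* [BDD, St2]. We have $\#\mathcal T_\ell-\#\mathcal T_0\le C(\mathcal T_0)\sum_{j<\ell}\#\mathcal M_j$.
- *Local projections* ([EGSV, Theorem 3.2] for the flux, [SZ] for the scalar). There is $J:X\to X(\mathcal T)$ with $\|Jy\|_X\le C_J\|y\|_X$. It satisfies $Jy=y$ on $T$ whenever $y|_{T'}\in RT_q(T')\times P_p(T')$ for all $T'\in\omega(T)$. For $h\le1$, the constant $C_J$ depends only on $d,p,q$ and shape regularity.

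Put $C_1=\sqrt2(1+C_J)$ and $\theta_*=(2C_1)^{-2}$. We may assume that
$$B:=\sup_{N\ge0}\,(N+1)^\beta\min_{\#\mathcal T-\#\mathcal T_0\le N}E_{\mathcal T}^2<\infty.$$

Fix $j$, and let $N\ge0$ be the least integer with $B(N+1)^{-\beta}\le E_j^2/4$. Then $N\le(4B/E_j^2)^{1/\beta}$. The overlay property gives a refinement $\mathcal T_*$ of $\mathcal T_j$ with
$$E_{\mathcal T_*}\le E_j/2,\qquad\#(\mathcal T_j\setminus\mathcal T_*)\le N.$$
Let $\mathcal R\subset\mathcal T_j$ consist of the elements touching an element of $\mathcal T_j\setminus\mathcal T_*$. Then $\#\mathcal R\le CN$.

The function $y=e_j-e_{\mathcal T_*}$ lies in $X(\mathcal T_*)^m$. With $J$ taken on $\mathcal T_j$, the difference $y-Jy$ therefore vanishes outside $\mathcal R$. By (2), (19) and $(r_j,\mathcal LJy)=0$,
$$\begin{aligned}\|y\|_X^2=(e_j,y)_X&=(\mathcal Le_j,\mathcal Ly)+(Se_j,y)_X\\&\le(r_j,\mathcal L(y-Jy))+3\varepsilon E_j\|y\|_X\\&\le\big(C_1\|r_j\|_{\mathcal R}+3\varepsilon E_j\big)\|y\|_X.\end{aligned}$$
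By (20), $\|y\|_X\ge\frac{\sqrt3}{2}E_j$. Since $\varepsilon\le1/10$, we conclude that $C_1\|r_j\|_{\mathcal R}\ge\|r_j\|/2$.

Thus $\mathcal R$ satisfies the bulk criterion for every $\theta\le\theta_*$. The set $\mathcal M_j$ has minimal cardinality among such sets, so
$$\#\mathcal M_j\le\#\mathcal R\le C(4B/E_j^2)^{1/\beta}.$$
The closure estimate, the inequality $B\ge E_0^2$ and part (a) now give
$$\#\mathcal T_\ell-\#\mathcal T_0+1\le C\sum_{j\le\ell}(4B/E_j^2)^{1/\beta}\le C_\beta'(B/E_\ell^2)^{1/\beta}.$$
This proves (b). ∎

**Corollary 7 (source problem).** Let $u\in V$ solve $-\Delta u=f$, where $f$ is piecewise polynomial of degree at most $\nu$ on $\mathcal T_0$. Run the algorithm with the least-squares solution $z_{\mathcal T}$ and the residual $\mathcal Lz_{\mathcal T}+(0,f)$, stopping if the residual vanishes. Then Theorem 3 holds with $\Lambda(\mathcal T)$ replaced by $\|(\nabla u,u)-z_{\mathcal T}\|_X^2$, and $h_*$ is independent of $f$.

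*Proof.* Take $m=1$ and $\hat z=(\nabla u,u)$. Up to sign, the residual is $\mathcal L(\hat z-z_{\mathcal T})$, which is a discrete residual. By (5) and (2), it satisfies (19), and the error is equivalent to $E_{\mathcal T}$. The proofs of (a) and (b) use nothing else about the problem. ∎
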